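\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\zz}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\title[Generic principal subspaces of highest weight modules]
{Generic principal subspaces of highest weight modules at arbitrary levels}
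\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69; Secondary 17B67, 17B08, 20C08}
\keywords{Principal subspace, highest weight module, singular support,
Kostant cascade, Kazhdan--Lusztig cell}

\begin{document}
\begin{abstract}
A principal subspace is generic if the positive-root currents generate it
freely. Li and Milas determined when this happens for vacuum modules of
admissible level. We solve the problem for all irreducible ordinary
modules, at every complex level and in every type. In types $A$, $C$ and
$G_2$ we solve it for all irreducible highest weight modules.

In every type, we show that a highest weight module has a generic
principal subspace if and only if its singular support projects
dominantly to the dual of the nilradical. At positive rational shifted
level, genericity is constant on right Kazhdan--Lusztig cells.
\end{abstract}
\maketitle

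\section{Introduction}
The principal subspace of a highest weight module over an affine Lie
algebra is the part reached from the highest weight vector by the
positive-root currents. Since the work of Feigin and Stoyanovsky \cite{FS}
it has been studied mostly for integrable modules, where its relations
lead to identities of Rogers--Ramanujan type. For a nonintegrable module
the first question is whether there is any relation at all.

Let $\g=\n_-\oplus\h\oplus\n$ be a complex simple Lie algebra with lacing
number $r^\vee$, and put $\uu=\n\otimes t^{-1}\C[t^{-1}]$. For a highest
weight $\gh$-module $M$ with highest weight vector $v$, set
\[
 W(M)=U(\uu)v,\qquad W(\Lambda)=W(L(\Lambda)).
\]
Following Li and Milas \cite{LM}, we call $W(M)$ \emph{generic} if the map
$U(\uu)\to W(M)$ is bijective. Equivalently, its graded dimension is
$\prod_{r\ge1}(1-q^r)^{-|\Delta_+|}$. The main theorem of \cite{LM} treats
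$\Lambda=k\Lambda_0$ with $k$ admissible and nonintegral: $W(k\Lambda_0)$
is then nongeneric exactly when the denominator of $k$ is $r^\vee$.

We call $\Lambda=k\Lambda_0+\lambda$ \emph{ordinary} if $\lambda$ is a
dominant integral weight of $\g$. Our first result covers all such
weights. Roots are written in Bourbaki's notation, long roots have squared
length two, and $\theta$, $\theta_s$ are the highest root and the highest
short root.

\begin{theorem}\label{thm:ordinary}
Let $k\in\C$ and let $\lambda$ be dominant integral. Then
$W(k\Lambda_0+\lambda)$ is nongeneric if and only if $r^\vee k\in\Z$ and
\begin{equation}\label{eq:main}
 (\lambda+\rho,\gamma)<k+h^\vee\qquad\text{for some }\gamma\in S,
\end{equation}
where $S$ is the following set of roots, with $\eps_{\ell+1}=0$ in type
$B_\ell$:
{\small
\[
\begin{array}{c|l|l}
\g&k\in\Z&k\notin\Z\\\hline
A_\ell&\text{all roots of height }\lfloor\ell/2\rfloor+1&\\
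B_\ell\ (\ell\ge3)&\eps_i+\eps_j\ \ (i+j=2\lceil\ell/2\rceil+1)&\theta_s\\
C_\ell\ (\ell\ge2)&\eps_i+\eps_j\ \ (i+j=2\lceil\ell/2\rceil)&
 \eps_i+\eps_j\ \ (i+j=2\lfloor\ell/2\rfloor+1)\\
D_\ell\ (\ell\ge4)&\eps_1\pm\eps_\ell,\ \ \eps_i+\eps_j\ \
 (i,j\ge2,\ i+j=2\lfloor\ell/2\rfloor+1)&\\
E_6&112210,\ 111211,\ 011221&\\
E_7&1122111,\ 1112211,\ 0112221,\ 1223210&\\
E_8&\text{the four roots of height }17&\\
F_4&1231,\ 1222&\theta_s\\
G_2&\theta&\theta_s
\end{array}
\]}
\end{theorem}

For $\lambda=0$ and admissible $k$ this is the theorem of \cite{LM}. In
general the level does not decide the answer. For $\mathfrak{sl}_4$ at
level $-1$, for instance, the nongeneric $\lambda$ are the multiples of
$\varpi_1$ and the multiples of $\varpi_3$.

In three families we also remove the condition on $\lambda$. For a real
root $\phi$ of $\gh$ put
$m_\phi=\langle\Lambda+\widehat\rho,\phi^\vee\rangle$. A \emph{chain} in a
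sequence of complex numbers is a subsequence $b_1,\dots,b_l$ with
$b_i-b_{i+1}\in\Z_{>0}$ for all $i<l$.

\begin{theorem}\label{thm:all}
Let $\Lambda$ be an arbitrary weight, of level $k\in\C$.
\begin{enumerate}
\item For $\g=\mathfrak{sl}_n$, choose numbers $a_i$, $i\in\Z$, with
$a_i-a_{i+1}=m_{\alpha_{i\bmod n}}$. Then $W(\Lambda)$ is nongeneric if
and only if, for some $1\le r\le n/2$, the sequence
$(a_{1-r},\dots,a_r)$ contains a chain of length greater than $r$.
\item For $\g=\mathfrak{sp}_{2n}$, put $a_{1-i}=-a_i=m_{\delta-2\eps_i}$
for $1\le i\le n$. Then $W(\Lambda)$ is nongeneric if and only if, for
some $1\le r\le n$, the sequence $(a_{1-r},\dots,a_r)$ contains a chain of
some length $l>r$ with entries in $\frac l2+\Z$.
\item For $\g=G_2$, the subspace $W(\Lambda)$ is nongeneric if and only if
either $m_{\alpha_0}\in\Z_{>0}$, or $k$ is admissible with denominator
three and $L(\Lambda)$ is an $L_k(\g)$-module.
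\end{enumerate}
\end{theorem}

Both theorems rest on a geometric criterion that holds without any
restriction. Let $X(M)$ be the singular support of $M$, and let
$\pi:X(M)\to\n^*$ be restriction to $\n\otimes t^{-1}$.

\begin{theorem}\label{thm:criterion}
For every simple $\g$ and every highest weight $\gh$-module $M$, the
subspace $W(M)$ is generic if and only if $\pi(X(M))$ is dense in $\n^*$.
\end{theorem}

For admissible vacuum modules this equivalence is in \cite[Section~3]{LM}.
There one direction uses the quasi-lisse property, and the other is checked
type by type with explicit null vectors. Our proof needs neither. It uses
Kostant's cascade \cite{Jo77,Ko} and the grading by Panyushev's cascade
element \cite{Pa22}. Singular vectors built from positive-root currents
also occur at nonadmissible levels; see for example \cite{Ad,AM}. A
conjectural description of the associated varieties of $L_k(\g)$ at
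rational levels is given in \cite{SYZ}, but we make no use of it.

To make the criterion explicit we use translation functors and the
character formula of Kashiwara and Tanisaki \cite{KT}. The idea of
tensoring with an integrable module is taken from \cite{LM}, as is
nongenericity of the admissible vacuum modules of denominator $r^\vee$ in
types $B$, $F_4$, $G_2$. The finite-dimensional inputs are the annihilator
varieties of simple highest weight modules \cite{BV,Jo85,BMW} and the
associated varieties of highest weight Harish-Chandra modules \cite{BHXZ}.
In types $E$ and $F_4$ we find further relations by comparing the growth
of characters. For nonordinary weights in types $B$, $D$, $E$, $F_4$ we
do not obtain an explicit list.

Section~\ref{sec:prelim} collects notation and two lemmas.
Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}, and
the invariance on cells in Section~\ref{sec:cells}. Section~\ref{sec:AC}
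treats types $A$ and $C$, Section~\ref{sec:ordinary} completes the proof of
Theorem~\ref{thm:ordinary}, and Section~\ref{sec:G2} treats arbitrary
weights in type $G_2$.

\section{Notation, singular supports, and torsion}\label{sec:prelim}
\subsection{Weights and inversion sets}
Write $\gh=\gh_-\oplus\widehat\h\oplus\gh_+$, $a(r)=a\otimes t^r$,
$\bb=\h\oplus\n$, and $\kappa=k+h^\vee$. Let $B\subset G$ be the adjoint
groups of $\bb\subset\g$, and let $h$ be the Coxeter number. For
$\Lambda=k\Lambda_0+\lambda$,
\begin{equation}\label{eq:m}
 m_{n\delta-\alpha}
 =\frac2{(\alpha,\alpha)}\bigl(n\kappa-(\lambda+\rho,\alpha)\bigr).
\end{equation}

The inversion set of an element $w$ of the affine Weyl group is
$I(w)=\{\phi>0:w^{-1}\phi<0\}$. We call $\phi\in I=I(w)$ a \emph{floor} if
$-w^{-1}\phi$ is a simple root $\alpha_s$; in that case
$I\setminus\{\phi\}=I(ws)$. A positive root is simple if it is not a sum of
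two positive roots. Hence $\phi\in I$ is a floor provided that
\begin{enumerate}
\item[(F1)] $\phi$ is not a sum of two elements of $I$, and
\item[(F2)] every positive root of the form $\chi-\phi$, with $\chi\in I$,
lies in $I$.
\end{enumerate}
If $A\subset\Delta_+$ is the set of roots of an abelian ideal of $\bb$,
then $\delta-A$ is an inversion set, by a theorem of Peterson; see
\cite{CP}. Whenever an inversion set has the form $\delta-A$ and $\alpha$
is minimal in $A$, conditions (F1) and (F2) show that $\delta-\alpha$ is a
floor.

\subsection{The singular support}
The PBW symbols of the elements of $U(\gh_-)$ that kill $v$ span an ideal
of $S(\gh_-)$. Its zero set is
\[
 X(M)\subset\gh_-^*\cong\n\oplus t\g[[t]],\qquad\text{and}\qquad
 \pi(\xi_0+\xi_1t+\cdots)=(\xi_1,\,\cdot\,)|_\n .
\]
The set $X(M)$ is stable under the maximal torus and under $\exp\ad a$ for
every root vector $a\in\gh_+$. Its radical ideal is unchanged if the PBW
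filtration is started from any finite-dimensional subspace containing $v$,
since the two filtrations differ by a bounded shift. Taking the subspace
$U(\g)v$ shows that $X(L(\Lambda))$ is $G$-stable when $\Lambda$ is
ordinary.

\subsection{The cascade and central vectors}
Kostant's cascade $\mathcal K$ consists of $\theta$ and, recursively, the
cascades of the irreducible components of $\Delta\cap\theta^\perp$. Its
elements are pairwise orthogonal. Let $\zeta\in\n^*$ take the value $1$ on
$e_\beta$ for $\beta\in\mathcal K$, and $0$ on the other root vectors. The
orbit $\Omega=B\zeta$ is open in $\n^*$ \cite{Jo77,Ko}.

Put $x=\frac12\sum_{\beta\in\mathcal K}\beta^\vee$, so that $\beta(x)=1$
on $\mathcal K$. As observed in \cite{Pa22},
\begin{equation}\label{eq:x}
 \alpha(x)\ge-1\qquad(\alpha\in\Delta_+).
\end{equation}
Indeed, Bessel's inequality gives
$\sum_\beta|\langle\alpha,\beta^\vee\rangle|\le4$, and by construction at
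least one $\langle\alpha,\beta^\vee\rangle$ is positive.

Identify $U(\uu)$ with the vertex algebra $N=V^0(\n)$, on which
$\n[t,t^{-1}]\rtimes\h[t]$ acts. A \emph{stable ideal} is an
$\widehat\h$-graded submodule of $N$. An example is the annihilator in
$U(\uu)$ of a weight vector killed by $\n+t\bb[t]$.

If $z\in N$ is killed by $\n[t]$, then $z$ is central in the vertex algebra
$N$. Its mode $z_{(-1)}$ is a natural endomorphism of all smooth
$\n[t,t^{-1}]$-modules, and on $N=U(\uu)$ it is right multiplication by $z$.
In particular, central vectors commute with each other in $U(\uu)$.

\begin{lemma}\label{lem:central}
Every nonzero stable ideal contains a nonzero weight vector $z$ killed by
$\n+t\bb[t]$. The symbol $\sigma(z)$ of any such vector is a
$B$-semi-invariant in $S(\n t^{-1})=\C[\n^*]$. In particular it has no zero
on $\Omega$.
\end{lemma}
\begin{proof}
A vector of maximal weight in the ideal has the first property. Regard
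$\sigma(z)$ as a function of an arc $\sum_j\zeta_jt^j\in\n^*[[t]]$, and let
$\zeta_r$ be the last coefficient on which it depends. If $r\ge1$, then
invariance under $\bb t^r$ says that its derivatives with respect to
$\zeta_r$ vanish in all directions of $\bb\cdot\zeta_0$. These directions
fill $\n^*$ for $\zeta_0\in\Omega$, a contradiction. So $\sigma(z)$ is an
$\n$-invariant weight vector in $\C[\n^*]$.
\end{proof}

\subsection{Tensor products}
The algebra $\uu$ is a union of finite-dimensional nilpotent subalgebras
spanned by root vectors, so $U(\uu)$ is an Ore domain. Torsion will always
mean torsion over $U(\uu)$. The next lemma extends the level-raising
argument of \cite{LM}.

\begin{lemma}\label{lem:torsion}
Let $E$ be an integrable highest weight module.
\begin{enumerate}
\item If a $\uu$-module $M$ is torsion, or torsion-free, then so is
$M\otimes E$.
\item The module $L(\Lambda)$ is torsion-free if $W(\Lambda)$ is generic,
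and it is torsion otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak a\subset\uu$ be one of the above subalgebras, and let
$M'\subset M$ be an $\mathfrak a$-submodule. Every finite subset of $E$ lies
in a finite-dimensional nilpotent $\mathfrak a$-module $E'$. The
$\mathfrak a$-module $M'\otimes E'$ has a finite filtration with all
quotients isomorphic to $M'$. Taking $M'=M$ proves the torsion-free case of
(1). Taking $M'=U(\mathfrak a)m$, with $\mathfrak a$ so large that $m$ is
torsion over $U(\mathfrak a)$, proves the torsion case.

The same argument applies with $\gh$ in place of $E$. The torsion vectors
of $L(\Lambda)$ therefore form a $\gh$-submodule, which gives (2).
\end{proof}

\section{A moment-map criterion for highest weight modules}
\label{sec:criterion}
\subsection{The criterion}
Since $\pi(X(M))$ is $B$-stable, it is dense exactly when it meets
$\Omega$. Let $\zz\subset\uu$ be the subalgebra spanned by the
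$e_\alpha(-r)$ with $r\ge1$ and $\alpha(x)>1$. By \eqref{eq:x}, it contains
every root vector of $\gh_-$ whose $\ad x$-eigenvalue exceeds $1$.

\begin{lemma}\label{lem:relation}
Suppose that $\pi(X(M))$ does not meet $\Omega$. Then there is a nonzero
homogeneous $B$-semi-invariant $Q\in\C[\n^*]$, whose $\ad x$-eigenvalue
equals its degree, such that $av\in\zz M$ for every weight vector
$a\in U(\uu)$ with symbol $Q$.
\end{lemma}
\begin{proof}
The ideal of the cone $\n^*\setminus\Omega$ contains a nonzero homogeneous
semi-invariant $Q$, and $Q$ vanishes on $X(M)$. The Nullstellensatz holds
over $\C$ in countably many variables. After replacing $Q$ by a power, we
may thus assume that it is the symbol of an element killing $v$. Let $d$ be
its degree. As $Q(\zeta)\ne0$, some monomial of $Q$ involves only cascade
roots, so $[x,Q]=dQ$.

Now $av=pv$, where $p\in U(\gh_-)$ has PBW degree less than $d$ and
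$[x,p]=dp$. Each PBW monomial of $p$ must then have a factor in $\zz$.
Ordering these factors first gives $p\in\zz U(\gh_-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $W(M)$ is nongeneric, apply Lemma~\ref{lem:central} to the annihilator
of $v$. The function $\sigma(z)$ vanishes on $\pi(X(M))$, which therefore
misses $\Omega$.

Conversely, suppose that $\pi(X(M))$ misses $\Omega$ and that $W(M)$ is
generic. Take $Q$ and $a$ as in Lemma~\ref{lem:relation}. Choose a
finite-dimensional $(\widehat\h+\gh_+)$-submodule $V\subset M$ with $v\in V$
and $av\in\zz V$. Choose a complete flag of submodules
$\C v=V_0\subset\dots\subset V_r=V$, and put $M_j=U(\n[t,t^{-1}])V_j$. Then
\[
 M_0\cong N,\qquad M_j/M_{j-1}\cong N/K_j\quad(1\le j\le r),
\]
where the $K_j$ are stable ideals.

By the Ore property, the nonzero $K_j$ have nonzero intersection. Take $z$
in this intersection as in Lemma~\ref{lem:central}, or $z=1$ if all $K_j$
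vanish. If $K_j\ne0$, then $z_{(-1)}$ kills $N/K_j$. If $K_j=0$, then
$H_1(\zz,N/K_j)=0$, because $N$ is free over $U(\zz)$. Hence
$z_{(-1)}^{\,r}$ kills the first term of the exact sequence
\[
 H_1(\zz,M_r/M_0)\longrightarrow N/\zz N\longrightarrow M_r/\zz M_r .
\]
The class of $a$ lies in the kernel of the second arrow. It follows that
$az^r\in\zz U(\uu)$, and so $Q\,\sigma(z)^r\in\zz S(\uu)$.

Extend $\zeta$ from $\n t^{-1}$ to $\uu$ by zero. It vanishes on $\zz$,
since $\beta(x)=1$ for $\beta\in\mathcal K$. But neither $Q$ nor $\sigma(z)$
vanishes at $\zeta$. This is a contradiction.
\end{proof}

\begin{remark}
Let $V$ be a nonzero graded quotient of $V^k(\g)$. The coefficients $\xi_1$
of the points of $X(V)$ form the associated variety $X_V$. So, at any
level, the principal subspace of $V$ is generic if and only if
$X_V\to\n^*$ is dominant.
\end{remark}

\subsection{Points of the singular support}
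\begin{lemma}\label{lem:points}
Let $I=I(w)$ be an inversion set such that $m_\phi\notin\Z_{>0}$ for all
$\phi\in I$. Then $X(L(\Lambda))$ contains every linear combination of the
root vectors attached to the floors of $I$.
\end{lemma}
\begin{proof}
Let $\preceq$ be the order generated by the steps $\nu-n\phi\prec\nu$, where
$\phi$ is a positive root, $n\in\Z_{>0}$ and
$2(\nu+\widehat\rho,\phi)=n(\phi,\phi)$. By Kac--Kazhdan \cite{KK}, every
simple subquotient $L(\nu)$ of the Verma module $M(\Lambda)$ has
$\nu\preceq\Lambda$.

We claim that if $m_{\alpha_i}\notin\Z_{>0}$ and $\nu\preceq\Lambda$, then
$s_i\cdot\nu\preceq s_i\cdot\Lambda$. The dot action of $s_i$ preserves steps
with $\phi\ne\alpha_i$, so we may assume that a sequence of steps from
$\Lambda$ to $\nu$ uses $\alpha_i$. Then $m_{\alpha_i}\in\Z_{\le0}$, and
$\Lambda\preceq s_i\cdot\Lambda$. If $s_i\cdot\nu'\prec\nu'$ is the lowest
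step using $\alpha_i$, then
$s_i\cdot\nu\preceq\nu'\preceq\Lambda\preceq s_i\cdot\Lambda$. This proves the
claim. Applying it along a reduced word for $w$ shows that $\Lambda-\nu$ is a
nonnegative combination of the $w\alpha_i$ whenever $\nu\preceq\Lambda$.

Define a linear function $y$ on the root lattice by $y(w\alpha_i)=0$ if
$w\alpha_i<0$, and $y(w\alpha_i)=1$ otherwise. It vanishes on the floors.
For $\nu\prec\Lambda$ we have $y(\Lambda-\nu)>0$, since $\Lambda-\nu$ is not
a sum of negative roots.

Write $\gh_-=\mathfrak r\oplus\mathfrak q$, where $\mathfrak r$ and
$\mathfrak q$ are the sums of the root spaces $\gh_{-\phi}$ with $y(\phi)<0$
and $y(\phi)\ge0$. The annihilator of $v$ in $U(\gh_-)$ is generated by
elements $p_\nu$ of weights $\nu-\Lambda$ with $\nu\prec\Lambda$. It is
therefore contained in
$\mathfrak rU(\gh_-)+\sum_\nu U(\mathfrak q)p_\nu$. So an element of the
annihilator whose weight is killed by $y$ lies in $\mathfrak rU(\gh_-)$, and
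its symbol lies in $\mathfrak rS(\gh_-)$. Such a symbol vanishes at the
points in question. So does every polynomial whose weight is not killed by
$y$.
\end{proof}

\section{Translation functors and cells}\label{sec:cells}
In this section $\kappa\in\mathbb Q_{>0}$. Two weights with this property
are in the same \emph{class} if their difference is integral. The weights of
a class share an integral root system $\{\phi:m_\phi\in\Z\}$, with Weyl group
$\mathcal W$. Inversion sets and floors for $\mathcal W$ are defined with
respect to this root system. Write $\Lambda=w(\Lambda)\cdot\Lambda^+$, with
$\Lambda^++\widehat\rho$ dominant and $w(\Lambda)\in\mathcal W$ as long as
possible. The inversion set of $w(\Lambda)$ is
\[
 I(\Lambda)=\{\phi>0:m_\phi\in\Z_{\le0}\}.
\]

Every facet of the $\mathcal W$-arrangement contains integral weights of
arbitrarily large level, and every real coroot is primitive. Hence each
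alcove, and the interior of each of its walls, contains
$\Lambda+\widehat\rho$ for members $\Lambda$ of the class of arbitrarily
large level.

We use the following results from \cite[Theorem~1.1 and Section~3]{KT}. Let
$\Lambda,\Lambda'$ be dominant members of a class, with $\Lambda'$ of larger
level. Let $T_\Lambda^{\Lambda'}$ denote tensoring with the integrable highest
weight module of extremal weight $\Lambda'-\Lambda$, followed by projection
to the block of $\Lambda'$.
\begin{itemize}
\item Suppose that the stabilizer of $\Lambda$ lies in that of $\Lambda'$.
Then $T_\Lambda^{\Lambda'}M(w\cdot\Lambda)=M(w\cdot\Lambda')$. Moreover
$T_\Lambda^{\Lambda'}L(w\cdot\Lambda)=L(w\cdot\Lambda')$ if $w$ is longest in
its coset modulo the stabilizer of $\Lambda'$.
\item For regular $\Lambda$, one has
$[M(y\cdot\Lambda):L(w\cdot\Lambda)]=P_{y,w}(1)$.
\end{itemize}
Put $C_w=\sum_yP_{y,w}(1)\,y\in\Z[\mathcal W]$.

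\begin{proposition}\label{prop:cells}
Within a class, genericity of $W(\Lambda)$ depends only on $w(\Lambda)$. If
$w$ is nongeneric and $C_w$ occurs in $C_{w'}C_s$ for a simple reflection
$s$, then $w'$ is nongeneric. In particular, genericity is constant on right
cells.
\end{proposition}
\begin{proof}
Given $\Lambda$, let $\Lambda_1$ be a regular member of the class with
$w(\Lambda_1)=w(\Lambda)$. Let $\Lambda_2$ be a member in the same facet as
$\Lambda$, of larger level than both. Then $L(\Lambda_2)$ is a direct summand
of $L(\Lambda)\otimes E$ and of $L(\Lambda_1)\otimes E_1$, with $E,E_1$
integrable. Lemma~\ref{lem:torsion} gives the first assertion.

Now take dominant members $\Lambda,\Lambda',\Lambda''$ of increasing levels,
with $\Lambda,\Lambda''$ regular and $\Lambda'$ having stabilizer $\{1,s\}$.
Write $\ch L(w\cdot\Lambda)=\sum_yc(y)\ch M(y\cdot\Lambda)$, and extend $c$
linearly to $\Z[\mathcal W]$. The multiplicity formula gives
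$c(C_{w'})=\delta_{w,w'}$.

For $u\in\mathcal W$ we have
$|u\cdot\Lambda''-\Lambda'|^2\ge|\Lambda''-\Lambda'|^2$, with equality only
for $u=1,s$. Extremal weights have maximal norm, so $T_{\Lambda'}^{\Lambda''}$
sends $\ch M(y\cdot\Lambda')$ to
$\ch M(y\cdot\Lambda'')+\ch M(ys\cdot\Lambda'')$. Consequently
\[
 \bigl[T_{\Lambda'}^{\Lambda''}T_\Lambda^{\Lambda'}L(w\cdot\Lambda):
 L(w'\cdot\Lambda'')\bigr]=c\bigl(C_{w'}(1+s)\bigr).
\]
The right side is the coefficient of $C_w$ in $C_{w'}C_s$. The module on the
left is torsion by Lemma~\ref{lem:torsion}, and so are its subquotients.
\end{proof}

We may thus speak of generic elements of $\mathcal W$ and of generic
inversion sets.

\begin{corollary}\label{cor:moves}
Fix a class.
\begin{enumerate}
\item An inversion set that contains a generic one is generic.
\item Suppose that $w<ws$ and that some right descent of $w$ is not a right
descent of $ws$. Then $w$ is generic if and only if $ws$ is.
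\item Let $\phi$ be a floor of $I$ and $\phi'$ a floor of
$I\setminus\{\phi\}$. Suppose that $(\phi,\phi')>0$ and $\phi-\phi'$ is a
positive root. Then $I$ is generic if and only if $I\setminus\{\phi\}$ is.
\end{enumerate}
\end{corollary}
\begin{proof}
If $w'<w't$ with $t$ simple, then $C_{w'}C_t$ contains $C_{w't}$. It also
contains $C_w$ whenever $w'$ covers $w$ and $wt<w$ \cite{KL}. This gives (1)
and (2). In (3) write $I=I(ws)$, $\phi=w\alpha_s$ and $\phi'=-w\alpha_t$.
Then $ws\alpha_t=-s_\phi\phi'$ is positive, so (2) applies.
\end{proof}

\section{Types \texorpdfstring{$A$ and $C$}{A and C}}\label{sec:AC}
Let $\g=\mathfrak{sl}_n$ and $R=\lfloor n/2\rfloor$, or
$\g=\mathfrak{sp}_{2n}$ and $R=n$. The cascade consists of the roots
$\eps_i-\eps_{n+1-i}$, respectively $2\eps_i$, with $i\le R$. Hence $\zz=0$,
and the $1$-eigenspace $\m$ of $\ad x$ is the upper right $R\times R$ block.
Classically, the $B$-semi-invariants in $S(\m)$ are, up to scalars, the
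monomials in the corner minors $D_1,\dots,D_R$. We regard $D_r$ as an element
of $S(\m t^{-1})\subset U(\uu)$.

Let $\g_r\subset\gh$ be the simple subalgebra with simple roots $\alpha_i$,
where $|i|<r$ in type $A$ and $0\le i<r$ in type $C$. It is isomorphic to
$\mathfrak{sl}_{2r}$ or $\mathfrak{sp}_{2r}$, and $D_r$ is the determinant of
its lower left $r\times r$ block. The module $U(\g_r)v\subset L(\Lambda)$ is
simple, with $\rho$-shifted highest weight read from $(a_{1-r},\dots,a_r)$.
Let $\overline{\mathbb O_r}$ be the associated variety of its annihilator.

\begin{proposition}\label{prop:rank}
The subspace $W(\Lambda)$ is nongeneric if and only if, for some $r\le R$,
the matrices in $\mathbb O_r$ have more than $r$ Jordan blocks.
\end{proposition}
\begin{proof}
Suppose that $W(\Lambda)$ is nongeneric. The polynomial $Q$ of
Lemma~\ref{lem:relation} lies in $S(\m)$, because its $\ad x$-eigenvalue
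equals its degree. It kills $v$, because $\zz=0$. So some $D_r$ is not
injective on $L(\Lambda)$. The abelian algebra $\m t^{-1}$ acts locally
nilpotently on $\gh$, hence $\ad D_r$ is locally nilpotent on $U(\gh)$. The
generalized kernel of $D_r$ is therefore a submodule. We conclude that
$W(\Lambda)$ is nongeneric if and only if $D_r^jv=0$ for some $r$ and $j$.

The element $D_r$ commutes with the negative root vectors of $\g_r$. So
$D_r^jv=0$ implies that $D_r^j$ annihilates $U(\g_r)v$, and then $D_r$
vanishes on $\mathbb O_r$. Conversely, if $D_r$ vanishes on $\mathbb O_r$,
then some $D_r^j$ is the symbol of a weight vector in the annihilator. This
vector equals $D_r^j$, since a monomial of lower degree cannot lower the
coefficient of $\alpha_0$ by $rj$.

Finally, $D_r$ vanishes on matrices of rank less than $r$. A nilpotent orbit
of rank at least $r$ has the orbit $(2^r)$ in its closure, and $D_r$ does not
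vanish identically on that orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(1),(2)]
For $c\in\C/\Z$, let $\mathbf q_c$ be the Robinson--Schensted shape of the
subsequence of $(a_{1-r},\dots,a_r)$ lying in $c$. By Schensted's theorem,
its number of parts $l_c$ is the maximal length of a chain in $c$. In type
$A$, the Jordan type of $\mathbb O_r$ is the row-wise sum of the
$\mathbf q_c$ \cite[Theorem~1.1]{BMW}. This proves (1).

In type $C$ we use the partition algorithm of \cite[Section~1.3]{BMW}. The
Jordan type is the $C$-collapse of the row-wise sum of $\mathbf p_0$,
$\mathbf p_{1/2}$ and some partitions with at most $r$ parts. Here
$\mathbf p_0$ is the special symplectic partition with the same symbol
entries as $\mathbf q_0$. Further, $\mathbf p_{1/2}$ is the transpose of the
$D$-collapse of $\mathbf d^{\mathsf T}$, where $\mathbf d$ is the special
orthogonal partition with the same symbol entries as $\mathbf q_{1/2}$. The
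symbol entries of a partition $p_0\le\dots\le p_{M-1}$, padded with zeros,
are the numbers $\lfloor(p_i+i)/2\rfloor$. One takes $M$ odd in the first
case and even in the second.

The $C$-collapse preserves the number of parts. For a partition with $l$
nonzero parts, the least nonnegative integer that is not a repeated symbol
entry is $\lfloor(M-l)/2\rfloor$. Hence $\mathbf p_0$ has
$2\lfloor l_0/2\rfloor$ or $2\lfloor l_0/2\rfloor+1$ parts, while $\mathbf d$,
whose number of parts is even, has $2\lceil l_{1/2}/2\rceil$ parts.

In a partition of size at most $2r$, a column of length greater than $r$
occurs only once. Such a column of $\mathbf p_0$ has even length, since
$\mathbf p_0^{\mathsf T}$ is symplectic. Such a column of $\mathbf d$ is
shortened by one in the $D$-collapse. Thus there are more than $r$ Jordan
blocks exactly when
\[
 2\lfloor l_0/2\rfloor>r\qquad\text{or}\qquad 2\lceil l_{1/2}/2\rceil-1>r.
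\]
This is (2).
\end{proof}

\begin{corollary}\label{cor:AC}
Theorem~\ref{thm:ordinary} holds in types $A$ and $C$.
\end{corollary}
\begin{proof}
For ordinary $\Lambda$, both halves of $(a_{1-r},\dots,a_r)$ are chains. So
a chain of length $l>r$ exists if and only if $a_{1-i}-a_j\in\Z_{>0}$ for
some $i,j\ge1$ with $i+j=2r+2-l$.

In type $A$ this difference is $\kappa-(\lambda+\rho,\gamma)$ for a root
$\gamma$ of height $n+1-i-j$. In type $C$ it is
$2\kappa-2(\lambda+\rho,\eps_i+\eps_j)$, and all entries are congruent to
$\pm\kappa$ modulo $\Z$. The resulting conditions become weaker as $i+j$
grows. The largest allowed value of $i+j$ is $R+1$ in type $A$. In type $C$
it is the largest integer that is at most $n+1$ and congruent to $2\kappa$
modulo $2$. These values give the table.
\end{proof}

\section{Ordinary modules in the remaining types}\label{sec:ordinary}
Throughout this section $\Lambda$ is ordinary and $\g$ is not of type $A$ or
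$C$.

\subsection{The generic cases}
Let $S^\circ$ be the set listed in Theorem~\ref{thm:ordinary} for $k\in\Z$,
with two changes. In type $B_\ell$ with $\ell$ even, replace
$\eps_1+\eps_\ell$ by $\eps_1$. In type $G_2$, replace $\theta$ by
$\theta_s$. Then $S^\circ$ is an antichain of orthogonal roots of height at
least $h/2$. The upper ideal $A^\circ\subset\Delta_+$ that it generates is
therefore abelian.

\begin{lemma}\label{lem:generic}
If $m_{\delta-\alpha}\notin\Z_{>0}$ for all $\alpha\in A^\circ$, then
$W(\Lambda)$ is generic.
\end{lemma}
\begin{proof}
Put $f=\sum_{\gamma\in S^\circ}f_\gamma$. Lemma~\ref{lem:points} and
$G$-stability give $(Gf)t\subset X(L(\Lambda))$. By
Theorem~\ref{thm:criterion}, it suffices to show that $Gf\to\n^*$ is
dominant.

An antichain is conjugate to a set of simple roots \cite{So}. The orbit $Gf$
is thus as follows:
\[
\begin{array}{c|c|c}
&\ell\text{ even}&\ell\text{ odd}\\\hline
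B_\ell&(3,2^{\ell-2},1^2)&(3,2^{\ell-1})\\
D_\ell&(3,2^{\ell-2},1)&(3,2^{\ell-3},1^3)
\end{array}
\qquad
\begin{array}{c|c|c|c|c}
E_6&E_7&E_8&F_4&G_2\\\hline
3A_1&4A_1&4A_1&A_1+\widetilde A_1&\widetilde A_1
\end{array}
\]
Dominance is equivalent to the vanishing of the generic stabilizer in $\n$.
This vanishing is established in \cite[Section~3]{LM} for all these orbits
except the one in type $F_4$. That orbit is spherical \cite{Pa94} and has
dimension $28=\dim B$, so its generic stabilizer in $\bb$ is zero.
\end{proof}

\begin{proposition}\label{prop:generic}
If $r^\vee k\notin\Z$, or if \eqref{eq:main} fails, then $W(\Lambda)$ is
generic.
\end{proposition}
\begin{proof}
By \eqref{eq:m}, Lemma~\ref{lem:generic} applies if $r^\vee k\notin\Z$ or if
$\kappa\le0$. Assume that neither holds and that \eqref{eq:main} fails. The
lemma still applies when $k\in\Z$ and $S=S^\circ$. It also applies for
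$k\notin\Z$ in types $B$ and $G_2$. Indeed, $m_{\delta-\alpha}$ is then
nonintegral for long $\alpha$, and $\theta_s$ is the only short root in
$A^\circ$.

Three cases remain. In each of them, the set $I$ of integral roots in
$\delta-A^\circ$ is an inversion set for $\mathcal W$. It contains no root of
$\g$, so it belongs to ordinary weights, and it is generic by the lemma. By
Corollary~\ref{cor:moves}(1), it is enough to deduce that some inversion set
contained in $I(\Lambda)$ is generic.

For $B_\ell$ with $\ell$ even and $k\in\Z$, apply
Corollary~\ref{cor:moves}(3) with $\phi=\delta-\eps_1$ and
$\phi'=\delta-\eps_1-\eps_\ell$. For $F_4$ with $k\notin\Z$, we have
$I=\{\phi',\phi\}$ with $\phi'=\delta-\theta_s$ and $\phi=\phi'+\alpha_4$,
and the same statement applies. In both cases
$I\setminus\{\phi\}\subset I(\Lambda)$. For $G_2$ with $k\in\Z$, we have
$I=I(s_0s_2s_1)$. Two applications of Corollary~\ref{cor:moves}(2) show that
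$s_0$ is generic, and $\alpha_0\in I(\Lambda)$.
\end{proof}

\subsection{Nonintegral levels}
\begin{proposition}\label{prop:fractional}
If $k\in\frac1{r^\vee}\Z\setminus\Z$ and $(\lambda+\rho,\theta_s)<\kappa$,
then $W(\Lambda)$ is nongeneric.
\end{proposition}
\begin{proof}
The simple integral roots are $\delta-\theta_s$ and the simple roots of $\g$.
Hence $I(\Lambda)=I(k\Lambda_0)=\emptyset$, and $k$ is admissible with
denominator $r^\vee$. By \cite[Theorem~1.1]{LM}, $W(k\Lambda_0)$ is
nongeneric. Now apply Proposition~\ref{prop:cells}.
\end{proof}

In the rest of this section $k\in\Z$ and $\kappa>0$.

\subsection{The orthogonal types}
\begin{lemma}\label{lem:hermitian}
Consider one row of the following table, where $\m$ is an abelian ideal of
$\bb$, $P\in S(\m t^{-1})$, and $r=\lfloor\ell/2\rfloor\ge2$:
\[
\begin{array}{c|l|l|l}
\g&\text{roots of }\m&\text{roots }\gamma&P\\\hline
D_\ell&\eps_1\pm\eps_j&\eps_1\pm\eps_\ell&\text{the quadric}\\
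B_\ell,D_\ell&\eps_i+\eps_j,\ i<j\le2r&\text{those with }i+j=2r+1&
 \text{the Pfaffian}\\
E_7&\text{roots involving }\alpha_7&\text{those of height }9&
 \text{the cubic norm}
\end{array}
\]
If $(\lambda+\rho,\gamma)<\kappa$ for one of the roots $\gamma$, then a power
of $P$ kills $v$.
\end{lemma}
\begin{proof}
The roots $\delta-\alpha$, with $\alpha$ a root of $\m$, are the positive
noncompact roots of a Hermitian decomposition of a standard simple subalgebra
$\mathfrak s\subset\gh$. Its type is $D_\ell$, $D_{2r}$ or $E_7$. The module
$U(\mathfrak s)v$ is a simple highest weight Harish-Chandra module with
integral highest weight. Its associated variety is its support over
$S(\m t^{-1})$. This is one member of the chain of orbit closures
$\overline{\mathcal O_0}\subset\dots\subset\overline{\mathcal O_e}$, where
$e=2,r,3$, and $\overline{\mathcal O_{e-1}}=\{P=0\}$.

By \cite[Theorem~1.2(a)]{BHXZ}, the index of this member is the largest size
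of an antichain of positive noncompact roots $\phi$ with $m_\phi\le0$. The
roots $\delta-\gamma$ form the only antichain of size $e$; see
\cite[Section~2]{BHXZ}. Under our hypothesis the index is therefore less than
$e$.
\end{proof}

\begin{proposition}\label{prop:BD}
In types $B$ and $D$, condition \eqref{eq:main} implies that $W(\Lambda)$ is
nongeneric.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:hermitian} covers all cases except $B_\ell$ with $\ell$ odd.
In that case view $\g$ as the fixed subalgebra of the diagram involution
$\tau$ of $D_{\ell+1}$. Choose $c\in\{0,\frac12\}$ so that
$\lambda+c\eps_{\ell+1}$ is dominant integral. Let $\widetilde v$ be the
highest weight vector of the simple module of type $D_{\ell+1}$ with this
weight and level $k$.

Passing to $D_{\ell+1}$ raises $\kappa$ by $1$. It raises each of the first
$\ell$ coordinates of $\lambda+\rho$ by $\frac12$, and adds the coordinate
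$c$. So \eqref{eq:main} gives the hypothesis of Lemma~\ref{lem:hermitian} for
the Pfaffian $P$ of size $\ell+1$, and also for its image $\tau P$. Thus
$P^j\widetilde v=(\tau P)^j\widetilde v=0$ for some $j$.

Each of $P$ and $\tau P$ is an invariant of the nilradical in the symmetric
algebra of an abelian ideal. Hence both are central vectors, and they commute.
It follows that $(P+\tau P)^{2j}\widetilde v=0$. Expanding along the last row
shows that $P+\tau P$ is a nonzero polynomial in the $\tau$-fixed modes
$e_{\eps_i+\eps_j}(-1)$ and $(1+\tau)e_{\eps_i+\eps_{\ell+1}}(-1)$, where
$i,j\le\ell$. So it lies in the algebra $U(\uu)$ of $\g$. The relation
descends to the quotient $L(\Lambda)$ of $U(\gh)\widetilde v$.
\end{proof}

\subsection{Exceptional types}
We use the standard estimate
\begin{equation}\label{eq:growth}
 \log\prod_{n\ge0}(1-q^{j+pn})^{-1}\sim\frac{\pi^2}{6p\,(1-q)}
 \qquad(q\to1^-,\ j,p\ge1).
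\end{equation}

\subsubsection{Types $E_6$, $E_7$, and $E_8$}
\begin{lemma}\label{lem:levi}
Let $\mathfrak l\subset\g$ be the derived algebra of a standard Levi
subalgebra of type $D_5\subset E_6$, $E_6\subset E_7$ or $E_7\subset E_8$.
Let $\theta_{\mathfrak l}$ be its highest root. If
$(\lambda+\rho,\theta_{\mathfrak l})<\kappa$, then $W(\Lambda)$ is
nongeneric.
\end{lemma}
\begin{proof}
Let $h'$ be the Coxeter number of $\mathfrak l$, and let $\varpi$ be the
fundamental weight of the omitted node. For $c\notin\mathbb Q$ put
$\Lambda^c=(h'-h)\Lambda_0+c\varpi$. Its integral roots are the real roots of
$\widehat{\mathfrak l}$, and $m_\phi=1$ on the simple ones. So
$\ch L(\Lambda^c)=\sum_{y\in\mathcal W}\det(y)\ch M(y\cdot\Lambda^c)$.

By the denominator identity, $e^{-\Lambda^c}\ch L(\Lambda^c)$ is the Weyl
denominator of $\widehat{\mathfrak l}$ divided by that of $\gh$. Under
$e^{-\alpha_i}\mapsto q$ it becomes a product of $\dim\g-\dim\mathfrak l$
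infinite products as in \eqref{eq:growth}, with $p=h$. The character of
$U(\uu)$ becomes a product of $|\Delta_+|$ of them. Since
\[
 33<36,\qquad55<63,\qquad115<120,
\]
the subspace $W(\Lambda^c)$ is nongeneric.

The weight $\Lambda+c\varpi$ is in the class of $\Lambda^c$, and both have
empty inversion set. Hence $W(\Lambda+c\varpi)$ is nongeneric for all
$c\notin\mathbb Q$. Some fixed weight space of $U(\uu)$ then contains a
relation for uncountably many $c$. Containing a relation means that certain
minors of the Shapovalov form vanish, and these are polynomials in $c$. They
therefore vanish at $c=0$.
\end{proof}

\begin{proposition}\label{prop:E}
In types $E_6$, $E_7$, $E_8$, condition \eqref{eq:main} implies that
$W(\Lambda)$ is nongeneric.
\end{proposition}
\begin{proof}
Type $E_7$ follows from Lemmas~\ref{lem:hermitian} and~\ref{lem:levi}. In the
other two types, take a counterexample for which
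\[
 I=I(\Lambda)=\{n\delta-\alpha:n\ge1,\ (\lambda+\rho,\alpha)\ge n\kappa\}
\]
is as small as possible. The set $A=\{\alpha:\delta-\alpha\in I\}$ is an upper
ideal that does not contain $S$. By Lemma~\ref{lem:levi} it contains each
$\theta_{\mathfrak l}$.

We will find a floor $\phi$ of $I$ and a floor $\phi'$ of
$I\setminus\{\phi\}$ such that $\phi-\phi'$ is a positive real root. Then
$(\phi,\phi')=1$, and Corollary~\ref{cor:moves}(3) makes
$I\setminus\{\phi\}$ the inversion set of a smaller counterexample.

\medskip\noindent\emph{Type $E_6$.}
The roots $112210$ and $011221$ lie in $A$, so $\gamma=111211$ does not. Since
$\theta\le2\gamma$, we have $I=\delta-A$. The only root covered by $112210$ is
$111210\le\gamma$. The roots covered by $112211$ are $112210$ and $\gamma$. So
we may take $\phi=\delta-112210$ and $\phi'=\delta-112211$.

\medskip\noindent\emph{Type $E_8$.}
Use the realization with simple roots $e_0-e_1-e_2-e_3$ and $e_i-e_{i+1}$,
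$1\le i\le7$. Put $\Sigma=e_1+\dots+e_8$. The positive roots are the $e_i-e_j$
with $1\le i<j$, together with
\[
 (ijl)=e_0-e_i-e_j-e_l,\qquad[ij]=2e_0-\Sigma+e_i+e_j,\qquad
 \langle i\rangle=3e_0-\Sigma-e_i,
\]
of heights $i+j+l-5$, $26-i-j$ and $21+i$. Thus
\[
 \theta=\langle8\rangle,\qquad S=\{[18],[27],[36],[45]\},\qquad
 \theta_{\mathfrak l}=[18],\qquad\langle l\rangle=[ij]+(ijl).
\]
For $i<j$ and $i\le3$, the roots covered by $[ij]$ are among $[i+1,j]$ and
$[i,j+1]$.

Choose $i\le3$ with $[i,9-i]\in A$ and $[i+1,8-i]\notin A$. We have
$e_1-e_8\le(568)\le[47]\le[i+1,8-i]$. So $A$ contains no difference
$e_j-e_l$, and its only possible triples are those of the form $(j78)$.

Suppose first that $i=2$ or $3$. Then $\theta=[i+1,8-i]+(i+1,8-i,8)$ is a sum
of two roots outside $A$, so $I=\delta-A$. Let $j\ge9-i$ be maximal with
$[ij]\in A$. Then $[ij]$ is minimal in $A$, and $[i,j-1]$ is minimal in
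$A\setminus\{[ij]\}$. Take $\phi=\delta-[ij]$ and $\phi'=\delta-[i,j-1]$.

Now let $i=1$, so that $[27]\notin A$. The root $\langle6\rangle=[27]+(267)$
is a sum of two roots outside $A$, and $\theta=\langle6\rangle+(e_6-e_8)$ is a
sum of three. Hence the only possible elements of $I$ outside $\delta-A$ are
\[
 \psi_7=2\delta-\langle7\rangle,\qquad\psi_8=2\delta-\langle8\rangle,
\]
and $\psi_7\in I$ implies $\psi_8\in I$. The only possible decompositions of
$\langle7\rangle$ and $\langle8\rangle$ into two elements of $A$ are
$[18]+(178)$ and $[17]+(178)$. There are three cases.
\begin{itemize}
\item If $(178)\in A$ or $\psi_8\notin I$, take $\phi=\delta-[18]$ and
$\phi'=\delta-[17]$. The root $[18]$ is minimal in $A$, and $[17]$ is minimal
in $A\setminus\{[18]\}$. Also $\psi_7-\phi=\psi_8-\phi'=\delta-(178)$, while
$\psi_8-\phi$ and $\psi_7-\phi'$ are not roots. So (F1) and (F2) hold for both.
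\item If $(178)\notin A$ and $\psi_7\in I$, take $\phi=\psi_7$ and
$\phi'=\psi_8$. Here (F1) holds because $(178)\notin A$, and (F2) is vacuous.
\item If $(178)\notin A$, $\psi_8\in I$ and $\psi_7\notin I$, then $\psi_8$ is
a floor for the same reasons. The equality $\theta=[27]+(278)$ forces
$(278)\in A$. This root is minimal in $A$, since it covers only $(178)$ and
$(268)$. Take $\phi=\psi_8$ and $\phi'=\delta-(278)$.
\end{itemize}
The difference $\phi-\phi'$ is $e_7-e_8$ in the first two cases and
$\delta-[27]$ in the third.
\end{proof}

\subsubsection{Type $F_4$}
\begin{proposition}\label{prop:F}
In type $F_4$, condition \eqref{eq:main} implies that $W(\Lambda)$ is
nongeneric.
\end{proposition}
\begin{proof}
For $\gamma=c_1c_2c_3c_4\in S$, the dominant points $p$ with $(p,\gamma)<1$
form a simplex. Since $\theta=2342$, a comparison of volumes shows that it
consists of $48/(c_1c_2c_3c_4)$ alcoves. This number is $8$ for $\gamma=1231$
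and $6$ for $\gamma=1222$. The prefixes of the reduced words
\[
 s_0s_1s_2s_3s_2s_1s_0\qquad\text{and}\qquad s_0s_1s_2s_3s_4,
\]
including the empty one, give $8$ and $6$ dominant alcoves that do not have
$\delta-1231$, respectively $\delta-1222$, as an inversion. So \eqref{eq:main}
says that $w(\Lambda)$ is one of these prefixes.

Each nonempty prefix has a unique reduced word, so its last letter is its only
right descent. By Corollary~\ref{cor:moves}(1),(2), it suffices to find one
nonempty prefix that is nongeneric.

Take $\Lambda=-3\Lambda_0$. Then $\kappa=6$, $(\rho,\theta)=8$, and
$(\rho,\gamma)=5$ for $\gamma\in S$. So $w(\Lambda)$ is a nonempty prefix. The
embedding $F_4\subset E_6$ has index one, so $L_{-3}(F_4)$ is a graded
subquotient of $L_{-3}(E_6)$. By Arakawa and Kawasetsu \cite{AK}, the normalized
character of $L_{-3}(E_6)$ is a quasimodular form divided by $\eta^{22}$. The
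coefficients of a quasimodular form grow polynomially. Since
$|\Delta_+(F_4)|=24>22$, the estimate \eqref{eq:growth} shows that $U(\uu)$
does not embed in $L_{-3}(F_4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
Types $A$ and $C$ are Corollary~\ref{cor:AC}. In the other types, the stated
condition is necessary for nongenericity by Proposition~\ref{prop:generic}. It
is sufficient by Proposition~\ref{prop:fractional} if $k\notin\Z$, and by
Propositions~\ref{prop:BD}, \ref{prop:E} and~\ref{prop:F} if $k\in\Z$ and
$\g\ne G_2$. For $G_2$ and $k\in\Z$, it says that $m=m_{\alpha_0}\in\Z_{>0}$,
and then $e_\theta(-1)^mv=0$.
\end{proof}

\section{Arbitrary weights in type \texorpdfstring{$G_2$}{G2}}\label{sec:G2}
Let $\alpha$ and $\beta$ be the short and the long simple root, so that
$\theta_s=2\alpha+\beta$ and $\mathcal K=\{\theta,\alpha\}$. In the
normalization of \cite{AL}, the element
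\[
 Z=\tfrac13e_{\theta_s}(-1)^2-e_{3\alpha+\beta}(-1)e_{\alpha+\beta}(-1)
 +e_\theta(-1)e_\alpha(-1)
\]
gives a singular vector of $V^{-5/3}(\g)$. It is therefore killed by
$\n+t\bb[t]$ in $N$. The algebra $S(\n)^\n$ is polynomial on two irreducible
semi-invariants \cite{Jo77,Ko}, and these must be $e_\theta$ and $\sigma(Z)$.
Their weights are independent. Hence every vector $z$ as in
Lemma~\ref{lem:central} is a scalar multiple of some $e_\theta(-1)^iZ^j$.

We also need Arakawa's theorem \cite{Ar}. For admissible $k$, it says that
$L(\Lambda)$ is an $L_k(\g)$-module exactly when $\Lambda$ is admissible and
its integral root system is isomorphic to that of $k\Lambda_0$.

\begin{proof}[Proof of Theorem~\ref{thm:all}(3)]
If $m_{\alpha_0}\in\Z_{>0}$, a power of $e_\theta(-1)$ kills $v$. If $k$ is
admissible with denominator three, then \cite[Theorem~1.1]{LM} and
Lemma~\ref{lem:central} give a nonzero central vector $z\in N$ that vanishes in
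$L_k(\g)$. In a highest weight $L_k(\g)$-module we then have
$zv=z_{(-1)}v=0$.

Conversely, let $W(\Lambda)$ be nongeneric with $m_{\alpha_0}\notin\Z_{>0}$.
Then $e_\theta(-1)$ is injective on $L(\Lambda)$, so $Z^jv=0$ for some $j$.
Thus $\sigma(Z)$ vanishes on $X=X(L(\Lambda))$. It follows that $X$ contains
none of the points
\begin{equation}\label{eq:g2-points}
 f_{\theta_s}t,\qquad e_\alpha,\qquad e_{\alpha+\beta},\qquad
 e_\beta+f_\theta t.
\end{equation}
Indeed, $\sigma(Z)$ is nonzero at the first. It becomes nonzero at the others
after applying $\exp\ad(f_\phi t)$ with $\phi=3\alpha+\beta$, $\theta$ and
$\alpha+\beta$, respectively.

Put $a=m_\alpha$, $b=m_{\alpha+\beta}$ and $c=m_{\delta-\theta_s}$. Then
\[
 3m_\beta=b-a,\qquad3m_{\alpha_0}=c-b,\qquad3m_{\alpha_0+\beta}=c-a,\qquad
 3\kappa=a+b+c.
\]
Compare \eqref{eq:g2-points} with Lemma~\ref{lem:points} for the inversion sets
\[
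 \{\alpha\},\qquad\{\beta,\alpha+\beta\},\qquad
 \{\alpha_0,\alpha_0+\beta,\delta-\theta_s\},\qquad
 \{\alpha_0,\beta,\alpha_0+\beta\}.
\]
Each of them must contain a root $\phi$ with $m_\phi\in\Z_{>0}$. The first
three give $a,b,c\in\Z_{>0}$. The last shows that $m_\beta$ or
$m_{\alpha_0+\beta}$ is a positive integer, so two of $a,b,c$ are congruent
modulo $3$.

If $\kappa$ were an integer, all three would be congruent. Then $\Lambda$ would
be integral, with $\kappa>0$ and $\alpha_0\in I(\Lambda)$. This is impossible,
since $s_0$ is generic in the integral class by Theorem~\ref{thm:ordinary}, and
hence so is every larger inversion set. So $\kappa$ has denominator three.

The dot action of $s_0$ exchanges $b$ and $c$. Hence one of $\Lambda$ and
$s_0\cdot\Lambda$ is ordinary with $m_{\delta-\theta_s}>0$. That weight is
admissible and has the same integral roots as $k\Lambda_0$, and $k$ is
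admissible. Since $\alpha_0$ is not integral, $\Lambda$ itself is admissible,
with an isomorphic integral root system. By Arakawa's theorem, $L(\Lambda)$ is
an $L_k(\g)$-module.
\end{proof}

\begin{thebibliography}{BHXZ}
\bibitem[Ad]{Ad} D.~Adamovi\'c, \emph{A construction of some ideals in affine
vertex algebras}, Int. J. Math. Math. Sci. (2003), 971--980.
\bibitem[Ar]{Ar} T.~Arakawa, \emph{Rationality of admissible affine vertex
algebras in the category $\mathcal O$}, Duke Math. J. \textbf{165} (2016),
67--93.
\bibitem[AK]{AK} T.~Arakawa and K.~Kawasetsu, \emph{Quasi-lisse vertex algebras
and modular linear differential equations}, arXiv:1610.05865.
\bibitem[AM]{AM} T.~Arakawa and A.~Moreau, \emph{Joseph ideals and lisse
minimal $W$-algebras}, J. Inst. Math. Jussieu \textbf{17} (2018), 397--417.
\bibitem[AL]{AL} J.~Axtell and K.-H.~Lee, \emph{Vertex operator algebras
associated to type $G$ affine Lie algebras}, J. Algebra \textbf{337} (2011),
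195--223.
\bibitem[BHXZ]{BHXZ} Z.~Bai, M.~Hunziker, X.~Xie and R.~Zierau, \emph{On the
associated variety of a highest weight Harish-Chandra module},
arXiv:2402.08886.
\bibitem[BMW]{BMW} Z.~Bai, J.-J.~Ma and Y.~Wang, \emph{On the annihilator
variety of a highest weight module for classical Lie algebras},
arXiv:2304.03475.
\bibitem[BV]{BV} D.~Barbasch and D.~Vogan, \emph{Primitive ideals and orbital
integrals in complex classical groups}, Math. Ann. \textbf{259} (1982),
153--199.
\bibitem[CP]{CP} P.~Cellini and P.~Papi, \emph{ad-Nilpotent ideals of a Borel
subalgebra}, J. Algebra \textbf{225} (2000), 130--141.
\bibitem[FS]{FS} B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for
the representations of Lie algebras and geometry of flag manifold},
arXiv:hep-th/9308079.
\bibitem[Jo1]{Jo77} A.~Joseph, \emph{A preparation theorem for the prime
spectrum of a semisimple Lie algebra}, J. Algebra \textbf{48} (1977), 241--289.
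\bibitem[Jo2]{Jo85} A.~Joseph, \emph{On the associated variety of a primitive
ideal}, J. Algebra \textbf{93} (1985), 509--523.
\bibitem[KK]{KK} V.~Kac and D.~Kazhdan, \emph{Structure of representations with
highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34}
(1979), 97--108.
\bibitem[KT]{KT} M.~Kashiwara and T.~Tanisaki, \emph{Characters of irreducible
modules with non-critical highest weights over affine Lie algebras}, in:
Representations and Quantizations (Shanghai, 1998), China Higher Education
Press, Beijing, 2000, 275--296.
\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter
groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.
\bibitem[Ko]{Ko} B.~Kostant, \emph{The cascade of orthogonal roots and the
coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie
group}, arXiv:1101.5382.
\bibitem[LM]{LM} H.~Li and A.~Milas, \emph{Principal subspaces of affine vertex
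algebras at admissible levels}, arXiv:2611.29412.
\bibitem[Pa1]{Pa94} D.~Panyushev, \emph{Complexity and nilpotent orbits},
Manuscripta Math. \textbf{83} (1994), 223--237.
\bibitem[Pa2]{Pa22} D.~Panyushev, \emph{Combinatorial and geometric
constructions associated with the Kostant cascade}, arXiv:2205.09994.
\bibitem[SYZ]{SYZ} P.~Shan, W.~Yan and Q.~Zhao, \emph{Associated varieties of
simple affine vertex algebras at rational levels}, arXiv:2606.08990.
\bibitem[So]{So} E.~Sommers, \emph{$B$-stable ideals in the nilradical of a
Borel subalgebra}, Canad. Math. Bull. \textbf{48} (2005), 460--472.
\end{thebibliography}
\end{document}
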